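\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\cP{\mathbb{CP}}
\newcommand\C{\mathcal C}
\newcommand\D{\mathcal D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Total reality in degree at most four]
{An elementary proof of total reality for meromorphic functions of degree at most four}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Degtyarev, Ekedahl, Itenberg, B.~Shapiro and M.~Shapiro proved that a
meromorphic function of degree at most four on a real algebraic curve, all of
whose critical points are real, is real up to a M\"obius transformation. We
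give a short self-contained proof, in which $K3$-surfaces and discriminant
forms are replaced by the residue theorem and one inequality for the
Weierstrass function.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A conjecture made by B.~and M.~Shapiro in 1993 says that a space of polynomials
whose Wronskian has only real roots is spanned by real polynomials. For spaces
of dimension two, it says that a rational function with only real critical
points becomes real after a M\"obius transformation of the target. This case
is due to A.~Eremenko and A.~Gabrielov \cite{EG}, and the general case to
E.~Mukhin, V.~Tarasov and A.~Varchenko \cite{MTV}. The present note concerns
the version for curves of arbitrary genus, proposed in \cite{ESS}.

\medskip
\noindent{\bf Definition.} A {\em real curve} $(\C,\sigma)$ is a compact
connected Riemann surface with an antiholomorphic involution. Its {\em real
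points} are the fixed points of $\sigma$. For a meromorphic function $f$ on
$\C$ we put
\[
f^*(p)=\overline{f(\sigma(p))},
\]
and we call $f$ {\em real} if $f^*=f$. We say that $f$ {\em can be made real}
if $M\circ f$ is real for some M\"obius transformation $M$. Critical points are
those of the map $f:\C\to\cP^1$, so they include the multiple poles.

\medskip
\noindent{\bf Main Problem} (\cite{ESS}){\bf .} Let $f$ have degree $d\ge2$ on
a real curve of genus $g$. Suppose that its critical points are real and
simple, and that its critical values are distinct. Can $f$ be made real?

\medskip
If the answer is always yes, the pair $(g,d)$ is said to have the {\em total
reality property}. T.~Ekedahl, B.~Shapiro and M.~Shapiro \cite{ESS} established
this property for $d\le3$. They reduced the case $d=4$ to the pair $(1,4)$,
that is, to excluding a real curve of bi-degree $(4,4)$ with eight real cusps
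on the ellipsoid. That curve was excluded by A.~Degtyarev, T.~Ekedahl,
I.~Itenberg, B.~Shapiro and M.~Shapiro \cite{DEISS}, who applied Nikulin's
theory of discriminant forms to the $K3$-surface branched along it. We reprove
their theorem in the following form, which allows multiple critical points and
coinciding critical values.

\begin{theorem}\label{thm:main}
Let $f$ be a meromorphic function of degree $2$, $3$ or $4$ on a real curve of
any genus. If all critical points of $f$ are real, then $f$ can be made real.
In particular, every pair $(g,4)$ has the total reality property.
\end{theorem}

(A function of degree one is an isomorphism, and so is trivially real for a
suitable real structure on the target.)

A second proof for the pair $(1,4)$ is contained in Degtyarev's theorem
\cite{De} that total reality holds for $g>\frac14d^2+O(d)$. It also uses the
double covering and discriminant forms, together with Alexander modules. Both
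\cite{DEISS} and \cite{De} rely on \cite{EG} in genus zero. See \cite{Sh} for
the current state of the problem.

From \cite{ESS} we keep the first step: the genus formula for the image of
$(f,f^*)$ leaves only genus zero and the pair $(1,4)$. The new part is the
treatment of this pair. Given a counterexample $f$, we consider the elliptic
function
\[
\Psi=\frac{\ell\,\ell^*}{f'\,(f^*)'},\qquad
\ell=c_0+c_1f+c_2f^*+c_3ff^*.
\]
It is nonnegative at the real points, and a dimension count shows that it has
no residues. Up to an additive constant, it is therefore a positive combination
of translates of the Weierstrass function by real points. Such a function
cannot vanish at all four multiples of a quarter of the imaginary period. But
the coefficients $c_k$ can be chosen so that it does.

\medskip
The reduction is carried out in \S\ref{sc:pr}, where we also settle genus zero
by a direct computation, so that \cite{EG} is not needed. Genus one is treated
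in \S\ref{sc:ell}, and \S\ref{sc:rmk} comments on the origins and the limits of
the method. We quote only the Riemann--Hurwitz formula, the genus formula for a
curve in $\cP^1\times\cP^1$, and the basic properties of elliptic functions.

\section{Proofs}\label{sc:pr}

Throughout, $(\C,\sigma)$ is a real curve of genus $g$ with at least one real
point, and $f$ is a meromorphic function of degree $d\ge1$ on it with only real
critical points. (For $d\ge2$ critical points exist, and hence so do real
points.) Put
\[
\Phi=(f,f^*):\C\to\cP^1\times\cP^1,\qquad \D=\Phi(\C).
\]
Call $f$ {\em reduced} if $\Phi:\C\to\D$ is birational. In that case $\D$ is an
irreducible curve of bi-degree $(d,d)$. The next two lemmas are essentially
those of \cite{ESS}.

\begin{lemma}\label{lm:reduced}
One can write $f=f_1\circ\pi$, where $\pi:(\C,\sigma)\to(\C_1,\sigma_1)$ is a
holomorphic map of real curves commuting with the involutions, and $f_1$ is
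reduced and has only real critical points. If $f_1$ can be made real, then so
can $f$.
\end{lemma}

\begin{proof}
We have $\Phi\circ\sigma=s\circ\Phi$, where $s(x,y)=(\bar y,\bar x)$. Thus $s$
preserves $\D$ and induces an antiholomorphic involution $\sigma_1$ of its
normalization $\C_1$. The lift $\pi:\C\to\C_1$ of $\Phi$ commutes with the
involutions, so it takes real points to real points. If $f_1$ is the first
coordinate on $\C_1$, then $f_1^*$ is the second one, so $f_1$ is reduced. A
critical point of $f_1$ is the image under $\pi$ of a critical point of $f$,
and is therefore real. Finally, if $M\circ f_1$ is real, then so is
$M\circ f_1\circ\pi$.
\end{proof}

\begin{lemma}\label{lm:genus}
If $f$ is reduced, $d\le4$ and $g\ge1$, then $(g,d)=(1,4)$ and $f$ has exactly
eight critical points, all simple.
\end{lemma}

\begin{proof}
The arithmetic genus of $\D$ is $(d-1)^2$, and a point of multiplicity $\mu$
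lowers the genus by at least $\binom\mu2$. Let $e_p$ be the local degree of $f$
at $p$. A critical point $p$ is real, so $f^*$ also has local degree $e_p$
there, and the corresponding branch of $\D$ has multiplicity $e_p$. Since the
multiplicities of the branches through a point add up,
\[
g+\sum_p\binom{e_p}2\le(d-1)^2.
\]
Subtracting the Riemann--Hurwitz formula $\sum_p(e_p-1)=2g+2d-2$, we get
\[
3g+\sum_p\binom{e_p-1}2\le(d-1)(d-3).
\]
For $d\le4$ and $g\ge1$ this forces $d=4$, $g=1$ and $e_p\le2$ for all $p$. The
number of critical points is then $2g+2d-2=8$.
\end{proof}

The next statement is a special case of \cite{EG}. A reader content to quote
that paper may skip the proof.

\begin{proposition}\label{prop:zero}
If $g=0$ and $d\le4$, then $f$ can be made real.
\end{proposition}

\begin{proof}
As there is a real point, we may take $\C=\cP^1$ and $\sigma(z)=\bar z$. The
case $d=1$ is clear. Otherwise, after a real M\"obius transformation of the
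source and a complex one of the target, $\infty$ is a critical point and
$f(\infty)=\infty$. Then $f=P/Q$ in lowest terms, with $\deg P=d$ and $Q$ monic
of degree $m\le d-2$, and
\[
f'=\frac{P'Q-PQ'}{Q^2}=\frac{c\,(z-z_1)\cdots(z-z_n)}{Q^2},\qquad n=d+m-1.
\]
The $z_j$ are the finite critical points, listed with multiplicities, so they
are real. It suffices to show that $Q$ is real, for then $f/c$ has real
derivative and differs from a real function by a constant.

For $m=0$ there is nothing to prove. If $Q=(z-a)^2$, then $a$ is a critical
point, hence real. If $Q=z-a$, the vanishing of the residue of $f'$ at $a$
reads $\sum_j1/(a-z_j)=0$, and taking imaginary parts shows that $a$ is real.

It remains to consider $Q=(z-a)(z-b)$ with $a\ne b$. Here $n=5$, and the
vanishing of the residues of $f'$ reads
\begin{equation}\label{eq:bethe}
\sum_j\frac1{a-z_j}=\frac2{a-b},\qquad \sum_j\frac1{b-z_j}=\frac2{b-a}.
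\end{equation}
Suppose that $Q$ is not real, so that $(\im a,\im b)\ne(0,0)$ and
$w:=a-\bar b\ne0$. Put
\[
x_j=\frac{a-b}{a-z_j},\quad y_j=\frac{b-a}{b-z_j},\quad
A=\sum_j|x_j|^2,\quad B=\sum_j|y_j|^2,\quad S=\sum_jx_j\bar y_j.
\]
Then $x_jy_j=x_j+y_j$ and $\sum_jx_j=\sum_jy_j=2$. The imaginary parts of
\eqref{eq:bethe} give
\[
(A-2)\im a+2\im b=0,\qquad 2\im a+(B-2)\im b=0,
\]
whence $(A-2)(B-2)=4$. Next, since $z_j$ is real,
$w\,x_j\bar y_j=(a-b)\bar y_j+(\bar a-\bar b)x_j$. Summing over $j$ gives
$wS=2(w+\bar w)$, whence $|S-2|=2$. Therefore
\begin{equation}\label{eq:squares}
\begin{aligned}
\sum_{j<k}|x_jy_k+x_ky_j|^2&=AB+|S|^2-2\sum_j|x_jy_j|^2\\
&=AB+|S|^2-2(A+B+2\re S)\\
&=(A-2)(B-2)+|S-2|^2-8=0.
\end{aligned}
\end{equation}
So any two of the five nonzero numbers $x_j/y_j$ have sum zero, which is
absurd.
\end{proof}

By Lemma~\ref{lm:reduced}, it is enough to prove Theorem~\ref{thm:main} for
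reduced functions of degree at most four. By Lemma~\ref{lm:genus} and
Proposition~\ref{prop:zero}, the theorem then follows from the next statement,
which is proved in \S\ref{sc:ell}.

\begin{proposition}\label{prop:one}
A real curve of genus one carries no reduced function of degree four with eight
simple real critical points.
\end{proposition}

\section{Elliptic functions}\label{sc:ell}

\subsection{The Weierstrass function}\label{par:wp}

Consider a real curve of genus one with a real point. Taking that point as the
origin and rotating the flat coordinate, we may assume that $\C=\CC/\Lambda$,
where $\bar\Lambda=\Lambda$, and that $\sigma(z)=\bar z$. The group
$\Lambda\cap i\RR$ is nonzero, as it contains $\lambda-\bar\lambda$ for all
$\lambda\in\Lambda$. Choose $\tau\in i\RR$ with
\[
\Lambda\cap i\RR=4\tau\ZZ.
\]
The preimage in $\CC$ of the set of real points is
\[
X=\{z: z-\bar z\in\Lambda\}=\RR+2\tau\ZZ.
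\]
This description is valid whether the curve has one real oval or two. Every
meromorphic function $\varphi$ on $\C$ satisfies
\begin{equation}\label{eq:star}
(\varphi^*)'=(\varphi')^*,\qquad\text{and}\qquad
\varphi^*(z)=\overline{\varphi(z)}\quad\text{for }z\in X.
\end{equation}

\begin{lemma}\label{lm:positive}
Let $\Psi$ be a nonconstant meromorphic function on $\CC/\Lambda$. Suppose that
each of its poles $z_j$ lies in $X$ and has principal part $r_j/(z-z_j)^2$ with
$r_j>0$. Then $\Psi$ cannot vanish at all four points $0,\tau,2\tau,3\tau$.
\end{lemma}

\begin{proof}
The lattice $\Gamma=\Lambda\cup(\Lambda+2\tau)$ is invariant under conjugation
and is contained in $X$. Let $\wp$ be the Weierstrass function of $\Gamma$. We
first check the classical inequality
\begin{equation}\label{eq:wp}
\wp(x)-\wp(x-\tau)>0\qquad\text{for }x\in X\setminus\Gamma.
\end{equation}
As $2\tau\in\Gamma$, we may assume $x\in\RR$. The number $\wp(x-\tau)$ is
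finite because $x-\tau\notin X$, and real because its conjugate is
$\wp(x+\tau)=\wp(x-\tau)$. So the left-hand side of \eqref{eq:wp} is a
continuous map $\RR\to\RR\cup\{+\infty\}$, equal to $+\infty$ at $0$. It never
vanishes, since $\wp(u)=\wp(v)$ only if $u-v$ or $u+v$ lies in $\Gamma$, and
neither $\tau$ nor $2x-\tau$ lies in $X$. This proves \eqref{eq:wp}.

Now let $z_j$ run over the poles of $\Psi$ modulo $\Lambda$. The elliptic
function
\[
\Psi(z)+\Psi(z+2\tau)-\sum_jr_j\,\wp(z_j-z)
\]
has no poles, so it is constant. If $\Psi$ vanishes at $0,\tau,2\tau,3\tau$,
then no $z_j$ lies in $\Gamma$, and comparing the values at $z=0$ and $z=\tau$
gives
\[
\sum_jr_j\bigl(\wp(z_j)-\wp(z_j-\tau)\bigr)=0.
\]
The sum is nonempty, so this contradicts \eqref{eq:wp}.
\end{proof}

\subsection{Residues at the critical points}\label{par:res}

Suppose that $f$ is a reduced function of degree four on $\C=\CC/\Lambda$ with
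simple critical points $z_1,\dots,z_8\in X$. These are also the critical points
of $f^*$. Composing $f$ with a M\"obius transformation changes $\Phi$ by an
automorphism of $\cP^1\times\cP^1$. We may therefore assume that all poles of
$f$, and hence of $f^*$, are simple.

Let $V$ be the $9$-dimensional space of complex polynomials $P(x,y)$ of degree
at most two in each variable. For $P\in V$ put
\[
\Psi_P=\frac{P(f,f^*)}{f'\,(f^*)'}.
\]
The linear map $P\mapsto\Psi_P$ is injective, because no nonzero $P\in V$
vanishes on the irreducible curve $\D$ of bi-degree $(4,4)$.

\begin{lemma}\label{lm:residue}
For every $P\in V$, the poles of $\Psi_P$ are among $z_1,\dots,z_8$. They have
order at most two and zero residue.
\end{lemma}

\begin{proof}
For $k=0,1,2$ the function $f^k/f'$ is regular at the poles of $f$, so its
poles are simple and lie among the $z_j$. The same holds with $f^*$ in place of
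$f$. Taking products gives the position and the order of the poles of $\Psi_P$.

Both $f'$ and $(f^*)'$ vanish at $z_j$, so
$P(f,f^*)=P(\Phi(z_j))+O\bigl((z-z_j)^2\bigr)$. Multiplying by
$\Psi_1=1/\bigl(f'(f^*)'\bigr)$, we obtain
\begin{equation}\label{eq:local}
\Psi_P=P(\Phi(z_j))\,\Psi_1+O(1)\qquad\text{near }z_j.
\end{equation}
It thus suffices to show that $\Psi_1$ has zero residue at each $z_j$.

Fix $j$. The polynomials in $V$ that vanish at $\Phi(z_k)$ for the seven
indices $k\ne j$ form a space of dimension at least two. By injectivity, this
space contains a $P$ with $\Psi_P$ nonconstant. By \eqref{eq:local}, $\Psi_P$
has no pole other than $z_j$. Being nonconstant, it does have a pole at $z_j$,
so $P(\Phi(z_j))\ne0$. An elliptic function with a single pole has zero residue
there. By \eqref{eq:local} again, the residue of $\Psi_1$ at $z_j$ is zero.
\end{proof}

\subsection{The calculation}\label{par:calc}

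\begin{proof}[Proof of Proposition~\ref{prop:one}]
Let $f$ be as in \S\ref{par:res}. After a real translation of $z$, the
imaginary axis contains no pole and no critical point of $f$, and hence none of
$f^*$. Three homogeneous linear equations in four unknowns have a nonzero
solution, so there is $(c_0,c_1,c_2,c_3)\in\CC^4\setminus\{0\}$ such that
\[
\ell=c_0+c_1f+c_2f^*+c_3ff^*
\]
vanishes at $0$, $\tau$ and $2\tau$. Then
$\ell^*=\bar c_0+\bar c_1f^*+\bar c_2f+\bar c_3ff^*$ vanishes at
$\bar\tau=-\tau$, which is congruent to $3\tau$ modulo $\Lambda$. Hence
\[
\Psi=\frac{\ell\,\ell^*}{f'\,(f^*)'}
\]
vanishes at $0,\tau,2\tau,3\tau$. Moreover, $\Psi=\Psi_P$ for the nonzero
polynomial
\[
P=(c_0+c_1x+c_2y+c_3xy)(\bar c_0+\bar c_1y+\bar c_2x+\bar c_3xy)\in V.
\]
So $\Psi$ is not identically zero and, having zeros, is nonconstant.

By Lemma~\ref{lm:residue}, each pole of $\Psi$ is one of the points $z_j\in X$
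and has principal part $r_j/(z-z_j)^2$ with $r_j\ne0$. By \eqref{eq:star}, we
have $\Psi=|\ell/f'|^2\ge0$ along the line $z_j+\RR$, so $r_j>0$. This
contradicts Lemma~\ref{lm:positive}.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete.

\section{Remarks and problems}\label{sc:rmk}

\noindent I. The proof of Proposition~\ref{prop:zero} is the idea of \cite{MTV}
carried out by hand in a small case. The relations \eqref{eq:bethe} are Bethe
equations of the Gaudin model, the numbers $x_jy_k+x_ky_j$ are proportional to
the coordinates of the Bethe vector, and \eqref{eq:squares} is the
orthogonality of the vectors attached to $\{a,b\}$ and $\{\bar a,\bar b\}$.
Rational functions of degree four were treated before \cite{EG} by F.~Sottile
\cite{So}, using symbolic computation.

\medskip
\noindent II. Lemma~\ref{lm:residue} is an instance of the classical theory of
adjoint curves: the forms $\Psi_P\,dz$ are the regular differentials, in the
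sense of Rosenlicht, on the cuspidal curve $\D$. The lemma uses only that $f$
and $f^*$ have the same critical points. The reality of each individual
critical point enters through the signs of the $r_j$ and through
\eqref{eq:wp}. Some real argument is unavoidable, since complex curves of
bi-degree $(4,4)$ with eight cusps exist, see \cite{De}.

\medskip
\noindent III. The smallest open case of the Main Problem is $(g,d)=(1,5)$, see
\cite{Sh}. Lemma~\ref{lm:positive} and the choice of $\ell$ do not depend on
the degree. The dimension count in Lemma~\ref{lm:residue} does, and it fails
for ten critical points.

\begin{problem}
Can the construction of $\Psi$ be modified so as to give a function without
residues when $g=1$ and $d\ge5$?
\end{problem}

\end{document}
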